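\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hs}{\mathcal H}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}\newtheorem{Rem}[Thm]{Remark}

\begin{document}
\title[Immersed linearly convex hypersurfaces]{Immersed linearly convex hypersurfaces are embedded}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove the complex counterpart of the convexity theorems of Hadamard and Sacksteder. A compact connected real hypersurface immersed in complex projective space of dimension $n\ge2$, whose second fundamental form is semidefinite on every complex tangent space, is an embedded sphere and bounds a $\C$-convex domain. The sign of the form is not prescribed, and there is a version for $C^1$ immersions. This solves the complex Hadamard problem posed by Patrizio.
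\newline
MSC: 32F17, 32V40, 53C42
\end{abstract}
\maketitle

\section{Linear convexity and embeddedness}

Hadamard \cite{H97} discovered that a closed surface of positive curvature immersed in $\R^3$ is embedded and bounds a convex body. Chern and Lashof \cite{CL} and Sacksteder \cite{S60} showed that the second fundamental form need only be semidefinite, with a sign which may a priori vary from point to point. Do Carmo and Warner \cite{CW70} treated hypersurfaces of the sphere. In complex analysis, the passage from local to global convexity has been studied for boundaries of domains, hence for hypersurfaces which are embedded from the outset. After the work of Behnke and Peschl \cite{BP35}, Yuzhakov and Krivokolesko \cite{YK71} proved that a bounded domain with $C^1$ boundary is $\C$-convex if it is locally avoided by its complex tangent hyperplanes. Kiselman \cite{K98} proved that, for $C^2$ boundaries, it suffices that the Hessian of a defining function be nonnegative on complex tangent vectors; see also \cite{APS,H94}.

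Immersions enter with Patrizio's characterization of strongly linearly convex domains \cite{P26}. He proves that a holomorphic immersion with strongly linearly convex boundary is injective, provided that the source has a Monge--Amp\`ere exhaustion and that a global incidence axiom holds. He calls the question whether this axiom can be removed a \emph{complex Hadamard problem}. We show that it can. In fact we need neither the exhaustion nor strict convexity, and the hypersurface is not required to bound anything.

Let $\PP^n$ be complex projective space, with $n\ge2$ throughout; lines, planes and hyperplanes are complex projective subspaces. A domain is $\C$-\emph{convex} if each line meets both the domain and its complement in connected sets. Let $S$ be a compact connected manifold without boundary, of real dimension $2n-1$, and let $f:S\to\PP^n$ be a $C^1$ immersion. We write $H_x$ for the hyperplane through $f(x)$ whose tangent space lies in $df(T_xS)$. A line or hyperplane $L$ through $f(x)$ is \emph{tangent} at $x$ if $L\subset H_x$. Otherwise it is transversal to $f$ at $x$ in the real sense.

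\begin{Def}
The hyperplane $H_x$ \emph{supports} $f$ at $x$ if, near $f(x)$, it misses one of the two open sides of the sheet of $f(S)$ through $x$.
\end{Def}

A transversal hyperplane meets both sides. So, if $H_x$ supports $f$ at $x$ for every $x$, on whichever side, then
\begin{equation}\label{cond}
\begin{gathered}
\text{each $x\in S$ has a neighborhood $U$ such that}\\
y\in U,\ f(y)\in H_x\ \Longrightarrow\ H_y=H_x.
\end{gathered}
\end{equation}
This is all that our main theorem requires.

\begin{Thm}\label{main}
Let $f:S\to\PP^n$ be a $C^1$ immersion which satisfies \eqref{cond}. Then $f$ is an embedding, $S$ is homeomorphic to a sphere, and $f(S)$ bounds a $\C$-convex domain $D$. Every hyperplane $H_x$ misses $D$ and meets $\PP^n\setminus\bar D$.
\end{Thm}

We prove this in Section~\ref{s2}. For $C^2$ immersions, \eqref{cond} follows from a pointwise condition. Let $r$ be a local defining function of the sheet through $x$. Then $r|_{H_x}$ has a critical point at $f(x)$, and in affine coordinates its Hessian is
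$$
Q_x(w)=2\sum r_{z_j\bar z_k}w_j\bar w_k+2\operatorname{Re}\sum r_{z_jz_k}w_jw_k,\qquad w\in T_{f(x)}H_x.
$$
Up to a nonzero real factor, $Q_x$ is independent of $r$ and is the restriction of the second fundamental form to the complex tangent space. The hypersurface is \emph{strongly linearly convex} where $Q_x$ is definite.

\begin{Thm}\label{semi}
Let $f:S\to\PP^n$ be a $C^2$ immersion such that, for each $x$, the form $Q_x$ is positive or negative semidefinite. Then \eqref{cond} holds. Hence $f$ embeds $S$ as the boundary of a $\C$-convex domain.
\end{Thm}

The proof occupies Section~\ref{s3}. Since no side is chosen, the statement goes beyond \cite{K98} even when $f$ is known to be an embedding. We turn to hypersurfaces which come with a filling.

\begin{Thm}\label{fill}
Let $\bar X$ be a compact connected manifold of real dimension $2n$, with interior $X$ and nonempty boundary. Let $G:\bar X\to\PP^n$ be a $C^1$ map with everywhere invertible differential. Assume one of the following.
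\begin{itemize}
\item[(i)] Each $x\in\partial X$ has a neighborhood $U$ with $G(U\cap X)\cap H_x=\emptyset$.
\item[(ii)] $G$ is $C^2$, and $Q_x\ge0$ for all $x\in\partial X$ when $r$ is negative on the side of $X$.
\end{itemize}
Then $G$ is injective, $\partial X$ is connected, and $G(X)$ is $\C$-convex.
\end{Thm}

\begin{proof}
Let $S_j$ be a component of $\partial X$. By Theorem~\ref{main} or Theorem~\ref{semi}, $G$ embeds $S_j$ as the boundary of a $\C$-convex domain $D_j$. Put $D_j'=\PP^n\setminus\bar D_j$. A thin open collar of $S_j$ in $X$ is mapped into $D_j$ or into $D'_j$. We claim that it is mapped into $D_j$.

In case (i), take $x\in S_j$. The set $H_x\cap D_j'$ is open, nonempty and not all of $H_x$, so it has a boundary point $G(y)$ with $y\in S_j$. As $H_x$ misses $D_j$, we have $H_y=H_x$. Thus $H_y$ meets $D_j'$ arbitrarily near $G(y)$, which proves the claim. In case (ii), suppose that the collar goes into $D'_j$. Since $H_x$ misses $D_j$, we get $Q_x\le0$, hence $Q_x=0$, for all $x\in S_j$. This is excluded by Lemma~\ref{flat} below.

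For each $j$, attach a copy of $\PP^n\setminus D_j$ to $\bar X$ along $S_j$. We obtain a compact connected manifold, to which $G$ extends as a local homeomorphism to $\PP^n$. The extension is a covering, and therefore a homeomorphism. So $G$ is injective and the sets $\PP^n\setminus D_j$ are pairwise disjoint. Each of them contains a hyperplane, and two hyperplanes always meet. Hence there is only one component $S_1$, and $G(X)=D_1$.
\end{proof}

Theorem A of \cite{P26} concerns a smoothly bounded strongly pseudoconvex domain $\Omega\subset\subset\C^n$. It states that $\Omega$ is biholomorphic to a smoothly bounded strongly linearly convex domain if and only if every point is the center of a Monge--Amp\`ere exhaustion (Hp1), the Kobayashi indicatrices are strongly convex (Hp2), and the extremal discs have a system of left inverses with four properties (L1)--(L4). The last of these is the incidence axiom: the closures of two distinct curves cut out by the fibers of the left inverses share at most one point.

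\begin{Cor}
Theorem A of \cite{P26} remains true without \textup{(L4)}.
\end{Cor}

\begin{proof}
From (Hp1), (Hp2) and (L1)--(L3), one obtains in \cite[\S\S3 and 6]{P26} a smooth immersion $G:\bar\Omega\to\PP^n$ which is holomorphic in $\Omega$ and has $Q_x>0$ on $\partial\Omega$. By Theorem~\ref{fill}, $G$ is injective and $D=G(\Omega)$ is $\C$-convex. Then $H_x$ meets $\bar D$ only at $G(x)$ \cite[Lemma 2.2(c)]{P26}, so a small outward displacement of $H_x$ misses $\bar D$. In the affine chart complementary to this hyperplane, $D$ is a bounded strongly linearly convex domain.
\end{proof}

\begin{Rem}
Theorem~\ref{semi} is sharp. Write $Q_x=A+\operatorname{Re}B$, with $A$ the Levi form and $B$ complex quadratic, so that $Q_x\ge0$ means $|B|\le A$. The tube of radius $\rho$ about a circle in $\C^n$ has $2n-2$ principal curvatures equal to $1/\rho$, and the remaining one is bounded by a constant $C$. For unit vectors, and with $Q_x$ normalized as the second fundamental form, this gives $2A\ge1/\rho-C$ and $|B|\le A+C$. So, for any $\epsilon>0$, the double cover of a thin tube is a non-injective, strongly pseudoconvex immersion with $|B|\le(1+\epsilon)A$.
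\end{Rem}

\begin{Rem}
Stoker's extension \cite{S36} of Hadamard's theorem to complete surfaces has no literal analogue. The map $(z',t)\mapsto(z',\sqrt{1+|z'|^2}\,e^{it})$ is a proper, strongly linearly convex, two-to-one immersion of $\C^{n-1}\times\R/4\pi\mathbb Z$ in $\C^n$.
\end{Rem}

\section{Proof of Theorem~\ref{main}}\label{s2}

We sweep $S$ by the circles which it cuts on the lines through one of its points. The continuity argument on line sections descends from \cite{YK71}; see \cite[Proposition 4.6.4]{H94}. The circles overlap, and we separate them by lifting each one together with its line. Overlapping stationary discs are separated in the same way in \cite{B09}.

We start with two lemmas which do not use \eqref{cond}. For a hyperplane $H$, let $Z(H)$ be the compact set $\{y\in S:H_y=H\}$.

\begin{Lem}\label{face}
\textup{(i)} There is no nonempty compact set $\Sigma\subset Z(H)$ such that $f:\Sigma\to H$ is a local homeomorphism.

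\textup{(ii)} $S\setminus Z(H)$ is connected.
\end{Lem}

\begin{proof}
(i) Such a map would be a covering of the simply connected manifold $H$, so it would have a section $s$. The spaces $df(T_{s(p)}S)/T_pH$ would form a real line subbundle of the normal bundle $\mathcal O(1)$ of $H$. This subbundle is trivial, because $H$ is simply connected. But $\mathcal O(1)$ has no nowhere vanishing continuous section, since $\dim_\C H\ge1$.

(ii) Put $Z=Z(H)$ and let $y\in Z$. Take affine coordinates centered at $f(y)$ in which $H=\{z_n=0\}$ and $df(T_yS)=\{\operatorname{Re}z_n=0\}$. Then $(z',\operatorname{Im}z_n)\circ f$ maps a neighborhood $N$ of $y$ diffeomorphically onto a product $B\times(-\epsilon,\epsilon)$, where $B$ is a ball. The hypersurface $Y\subset N$ corresponding to $B\times\{0\}$ contains $Z\cap N$ and cuts $N$ into two connected halves $N^\pm$. In particular $Z$ is nowhere dense.

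Suppose that $S\setminus Z$ is the union of two disjoint nonempty open sets $U_1,U_2$. Then $S=\bar U_1\cup\bar U_2$, so $\Sigma=\bar U_1\cap\bar U_2$ is a nonempty compact subset of $Z$. If $y\in\Sigma$, then both $U_1$ and $U_2$ meet $N^+\cup N^-$. Hence one half lies in $U_1$ and the other in $U_2$, and $\Sigma\cap N=Y$. It follows that $f$ maps $\Sigma\cap N$ homeomorphically onto the open subset $B\times\{0\}$ of $H$. This contradicts (i).
\end{proof}

For a line $\ell$, let $\Gamma(\ell)$ be the set of points of $f^{-1}(\ell)$ at which $\ell$ is transversal. It is a $C^1$ curve, open in $f^{-1}(\ell)$. We call $\ell$ \emph{regular} if $\Gamma(\ell)$ is compact, and hence a finite union of circles.

Fix $x\in S$. Put $o=f(x)$ and $E=f^{-1}(o)$, a finite set. For $y\notin E$, let $\ell(y)$ be the line through $o$ and $f(y)$. The lines through $o$ which do not lie in $H_x$ form a manifold $V\simeq\C^{n-1}$. Let $V'\subset V$ be a nonempty open set of regular lines. For $\ell\in V'$, let $C_\ell$ be the circle of $\Gamma(\ell)$ which contains $x$, and define
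$$
M=\{(y,\ell):\ell\in V',\ y\in C_\ell\},\qquad W=\bigcup_{\ell\in V'}C_\ell\setminus E.
$$
Note that $W$ is nonempty and $f(W)\cap H_x=\emptyset$.

\begin{Lem}\label{sweep}
\textup{(i)} $M\to V'$ is a locally trivial circle bundle. The set $W$ is open, and $y\mapsto(y,\ell(y))$ is a homeomorphism of $W$ onto $M\setminus(E\times V')$.

\textup{(ii)} Let $y\in\bar W\setminus(W\cup E)$. Then either $\ell(y)\in V\setminus V'$, or $y$ lies in the connected component of $x$ in $f^{-1}(H_x)$.
\end{Lem}

\begin{proof}
(i) Let $\ell_0\in V'$. The circle $C_{\ell_0}$ is compact and open in $f^{-1}(\ell_0)$. So it has a compact neighborhood $K\subset S$ with $K\cap f^{-1}(\ell_0)=C_{\ell_0}$. For $\ell$ in a small ball $V_0\subset V'$ about $\ell_0$, the set $K\cap f^{-1}(\ell)$ lies in the interior of $K$ and consists of transversal points. By the implicit function theorem, $\{(y,\ell)\in K\times V_0:f(y)\in\ell\}$ is a $C^1$ manifold, and its projection to $V_0$ is a proper submersion. By Ehresmann's theorem it is a circle bundle. Every fiber contains $x$, whence
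\begin{equation}\label{stab}
K\cap f^{-1}(\ell)=C_\ell\qquad\text{for }\ell\in V_0.
\end{equation}
All the assertions follow from this and from the continuity of $\ell(y)$.

(ii) Let $y_k\in W$ tend to $y$, so that $\ell(y_k)\to\ell(y)$. If $\ell(y)$ belonged to $V'$, then \eqref{stab} with $\ell_0=\ell(y)$ would give $y\in W$. So either $\ell(y)\in V\setminus V'$ or $\ell(y)\subset H_x$. In the latter case, a subsequence of the circles $C_{\ell(y_k)}$ converges in the Hausdorff metric to a connected subset of $f^{-1}(H_x)$ which contains $x$ and $y$.
\end{proof}

From now on we assume \eqref{cond}. Let $L$ be a line or a hyperplane. The set of points at which $L$ is tangent is closed by continuity, and it is open in $f^{-1}(L)$ by \eqref{cond}. Consequently every line is regular, and $Z(H)$ is open and closed in $f^{-1}(H)$.

\medskip\noindent\emph{Step 1: the circles fill $S$.} Fix $x$, write $H=H_x$ and $Z=Z(H)$, and take $V'=V$. By Lemma~\ref{sweep}, $W$ is open and closed in $S\setminus(Z\cup E)$. The latter set is connected, by Lemma~\ref{face} and because $E$ is finite. Thus $W=S\setminus(Z\cup E)$, and so $f^{-1}(H)\subset Z\cup E$.

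Near a point of $E\setminus Z$, the set $f^{-1}(H)$ would be a manifold of dimension $2n-3>0$ contained in the finite set $E$. Hence $E\subset Z$, and
\begin{equation}\label{tan}
f(y)\in H_x\ \Longrightarrow\ H_y=H_x\qquad\text{for all }x,y\in S.
\end{equation}
Let $\ell\in V$. The points of $f^{-1}(\ell)\setminus E$ lie in $W$, hence in $C_\ell$. At the points of $E\subset Z$ the line $\ell$ is transversal, so these are limits of points of $f^{-1}(\ell)\setminus E$. Therefore $f^{-1}(\ell)=C_\ell$. As $x$ is arbitrary,
\begin{equation}\label{one}
\begin{gathered}
\text{if a line $\ell$ is transversal at one point, then it is}\\
\text{transversal at all points of $f^{-1}(\ell)$, and $f^{-1}(\ell)$ is a circle.}
\end{gathered}
\end{equation}

\medskip\noindent\emph{Step 2: $f$ is injective.} Suppose that $E$ contains a point $x'\ne x$. By Step 1, $\ell\mapsto(x,\ell)$ and $\ell\mapsto(x',\ell)$ are two disjoint sections of $M\to V$. Since $V$ is contractible, the fibers can be oriented continuously. The open arcs from $x$ to $x'$, and those from $x'$ to $x$, then fill two disjoint open sets. Both meet $M\setminus(E\times V)$, and together they cover it. But $M\setminus(E\times V)$ is homeomorphic to $W=S\setminus Z$, which is connected. So $E=\{x\}$.

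We now identify $S$ with $f(S)$. Since $\PP^n$ is simply connected, $\PP^n\setminus S$ has two components $D_1,D_2$, each with boundary $S$. By \eqref{one}, a line which is somewhere transversal meets each of them in a Jordan domain.

\medskip\noindent\emph{Step 3: the tangent hyperplanes miss one side.} We first show that no tangent hyperplane $H$ meets both $D_1$ and $D_2$. Suppose that $p_i\in H\cap D_i$ for $i=1,2$. The line $\ell_0$ through $p_1$ and $p_2$ meets $S$ at some point $x$, and $H_x=H$ by \eqref{tan}. Choose a plane $\Pi$ with $\Pi\cap H=\ell_0$. Let $P\simeq\PP^1$ be the pencil of lines of $\Pi$ through $x$. All of them, except $\ell_0$, are transversal at $x$.

On a small closed disc of $P$ about $\ell_0$, choose points $s_i(\ell)\in\ell\cap D_i$ near $p_i$, continuously in $\ell$. Over the complementary closed disc, the Jordan domains $\ell\cap D_i$ form a locally trivial bundle, by Lemma~\ref{sweep} and isotopy extension. Its fibers are contractible, so $s_i$ extends to all of $P$. We obtain two everywhere distinct sections of $\Pi\setminus\{x\}\to P$, which is the line bundle $\mathcal O(1)$. Their difference vanishes nowhere, a contradiction.

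By Lemma~\ref{face}(i), no hyperplane lies in $S$. So each tangent hyperplane meets exactly one of $D_1,D_2$. Suppose that $H$ meets $D_1$ and $H'$ meets $D_2$. A point of $H\cap H'$ must then lie in $S$, and \eqref{tan} gives $H=H'$, which is absurd. Thus one of the two components, call it $D$, is missed by every $H_x$, and the other is met by every $H_x$.

\medskip\noindent\emph{Step 4: conclusion.} Let $\ell$ be a line which meets $D$. It is not contained in $D$, because it meets every $H_x$. So it meets $S$, and it is transversal there, because it lies in no $H_x$. By \eqref{one}, $\ell\cap D$ is a Jordan domain. Hence $D$ is $\C$-convex.

Finally, let $B$ be a small ball about a point $p\in D$. The projection from $p$ makes $\bar D\setminus B$ a bundle of closed annuli over $\PP^{n-1}$. Its two boundary components are oriented circle bundles, namely $S$ and the Hopf bundle $\partial B$. They are fiber homotopy equivalent, so they have the same Euler class and are isomorphic. Thus $S$ is homeomorphic to $S^{2n-1}$. \qed

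\section{Proof of Theorem~\ref{semi}}\label{s3}

Let $S_1$ be the open set of those $x\in S$ for which $H_x$ is transversal to $f$ at some point. We must show that $S_1$ is empty. As in the real case \cite{CL,CW70}, we handle the points where $Q_x$ is definite by a measure argument, and the others by following the null directions of $Q_x$.

We shall use the Gauss map $\gamma(x)=H_x$, which is of class $C^1$. To compute its rank, we lift to the unit sphere of $\C^{n+1}$, with the real scalar product $\langle\cdot,\cdot\rangle$. Let $\tilde S$ be the compact $2n$-dimensional manifold of triples $(x,\zeta,\xi)$, where $\zeta$ is a unit vector representing $f(x)$, and $\xi$ is a unit normal at $\zeta$, within the sphere, to the lift of the sheet through $x$. Then $\zeta$ is a $C^2$ immersion of $\tilde S$, the map $\xi$ is $C^1$, and $H_x$ is the projectivized Hermitian complement of $\xi$. The second fundamental form of $\zeta$ is $h=-\langle d\xi,d\zeta\rangle$, and its kernel is that of $d\xi$.

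The tangent space splits as $\R i\zeta\oplus\R i\xi\oplus T$, where $T$ is the Hermitian complement of $\zeta$ and $\xi$. On $T$, the form $h$ is a nonzero multiple of $Q_x$. Invariance under the circle action gives $d\xi(i\zeta)=i\xi$. So $i\zeta$ is $h$-orthogonal to itself and to $T$, while $h(i\zeta,i\xi)=-1$. Hence $h$ is isomorphic to the sum of $h|_T$ and a hyperbolic plane. If $Q_x$ is semidefinite of rank $m$, it follows that
\begin{equation}\label{rank}
\operatorname{rank}d\xi=m+2,\qquad\operatorname{rank}d\gamma=m+1,\qquad\operatorname{sign}h=\pm m.
\end{equation}
Here $\operatorname{sign}$ is the number of positive eigenvalues minus the number of negative ones. Moreover, if $w\in T$ is in the kernel of $Q_x$, then $d\xi(w)\in\R i\xi$, so $d\gamma(w)=0$.

\begin{Lem}\label{flat}
For no $x\in S$ does $Q$ vanish identically in a neighborhood of $Z(H_x)$.
\end{Lem}

\begin{proof}
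Otherwise $\gamma$ has constant rank $1$ near its fiber $Z(H_x)$. This fiber is then a compact manifold of dimension $2n-2$, immersed by $f$ in $H_x$. This contradicts Lemma~\ref{face}(i).
\end{proof}

\begin{Pro}\label{def}
There is no point $x\in S_1$ at which $Q_x$ is definite.
\end{Pro}

\begin{proof}
Denote by $\Hs^s$ the Hausdorff measure and by $\mathcal G$ the manifold of lines, of real dimension $4n-4$. The pairs $(y,\ell)$ with $\ell$ tangent at $y$ form a compact $C^1$ manifold $\mathcal N$ of dimension $4n-5$. Call such a pair \emph{degenerate} if $Q_y$ is not definite on $T_{f(y)}\ell$. In this case there is a nonzero $w\in T_{f(y)}\ell$ with $Q_y(w)=0$. By semidefiniteness $w$ is in the kernel of $Q_y$, so $d\gamma(w)=0$. Therefore $(w,0)$ is tangent to $\mathcal N$, and the projection $\mathcal N\to\mathcal G$ is not an immersion at $(y,\ell)$. Let $\mathcal B\subset\mathcal G$ be the compact set of lines which occur in degenerate pairs. The area formula \cite[3.2.3]{F69} yields
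$$
\Hs^{4n-5}(\mathcal B)=0.
$$
If $\ell\notin\mathcal B$, then each point of tangency is isolated in $f^{-1}(\ell)$, so $\ell$ is regular.

Let $R$ be the set of pairs $(x,y)\in S\times S$ such that $f(y)\notin H_x$ and the line $\ell$ through $f(x)$ and $f(y)$ belongs to $\mathcal B$. This line is transversal at $x$. We claim that $\Hs^{4n-3}(R)=0$. Where $\ell$ is also transversal at $y$, the map $(x,y)\mapsto\ell$ is a $C^1$ submersion with two-dimensional fibers, so this part of $R$ is $\Hs^{4n-3}$-null. The rest of $R$ lies in
$$
\{(x,y):f(x)\in H_y,\ f(y)\notin H_x\}.
$$
On this set $H_y\ne H_x$, so $H_y$ is transversal at $x$. It is therefore a $C^1$ manifold of dimension $4n-4$, and the claim follows. By Eilenberg's inequality \cite[2.10.25]{F69}, the slice $R_x=\{y:(x,y)\in R\}$ is $\Hs^{2n-2}$-null for almost every $x$.

The points of $S_1$ at which $Q$ is definite form an open set. If it is nonempty, it contains a point $x$ with $\Hs^{2n-2}(R_x)=0$. We apply Lemma~\ref{sweep} at $x$ with $V'=V\setminus\mathcal B$. This set is nonempty, since otherwise $R_x$ would be the nonempty open set $S\setminus f^{-1}(H_x)$. As $Q_x$ is definite, $x$ is isolated in $f^{-1}(H_x)$. So Lemma~\ref{sweep}(ii) gives
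$$
\bar W\setminus W\subset E\cup R_x.
$$
A closed $\Hs^{2n-2}$-null set does not disconnect a connected manifold of dimension $2n-1$. Hence $\bar W=S$. Neither $W$ nor $R_x$ meets $f^{-1}(H_x)$, so $f^{-1}(H_x)\subset E$ is finite. But $x\in S_1$ means that $f^{-1}(H_x)$ contains a manifold of dimension $2n-3>0$, a contradiction.
\end{proof}

Assume now that $S_1\ne\emptyset$, and let $m$ be the largest rank of $Q_x$ for $x\in S_1$. By Proposition~\ref{def}, $m<2n-2$. We shall prove that $m=0$. The argument adapts the completeness of the nullity foliation, due to Chern and Lashof \cite{CL} and, in class $C^2$, to Hartman and Nirenberg \cite{HN59}. The use of a closed null geodesic is in the spirit of Ferus \cite{F70}.

Let $O\subset\tilde S$ be the open set lying over those points of $S_1$ at which $Q$ has rank $m$. By \eqref{rank}, $\xi$ has constant rank $k=m+2<2n$ on $O$. Locally in $O$ it is thus a submersion onto a $k$-dimensional $C^1$ submanifold $\Lambda$ of the sphere, and its fibers define a $C^1$ foliation of $O$. From $\langle\zeta,\xi\rangle=0$ and $\langle d\zeta,\xi\rangle=0$ we get $\langle\zeta,d\xi\rangle=0$. So $\zeta$ maps the local fiber over $u\in\Lambda$ into the great sphere orthogonal to $u$ and to $T_u\Lambda$. This sphere has dimension $2n-k$, the same as the fiber. Therefore $\zeta$ maps each leaf by a local diffeomorphism into a great sphere of positive dimension.

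Take two nearby disjoint $C^1$ sections $a_0(u),a_1(u)$ of the local submersion, defined for $u\in\Lambda$ near a point $u_0$. Orthonormalize $\zeta(a_0(u)),\zeta(a_1(u))$ to obtain $\zeta_0(u),\zeta_1(u)$, and put
$$
\zeta(u,t)=\zeta_0(u)\cos t+\zeta_1(u)\sin t.
$$
For small $t\geq0$, this great circle lifts to a path $a(u,t)$ in the leaf through $a_0(u)$. Let $[0,b)$ be the maximal interval on which the lift $a(u_0,t)$ exists. If $T<b$, cover the arc $a(u_0,[0,T])$ by finitely many foliation charts. One sees that $a(u,t)$ exists on $[0,T]$ for all $u$ near $u_0$, and is continuous. It is then $C^1$, because $\zeta$ is an immersion. Differentiating $\xi(a(u,t))=u$ and $\zeta(a(u,t))=\zeta(u,t)$ at $u_0$, in a direction $v\in T_{u_0}\Lambda$, we find
\begin{equation}\label{jac}
d\xi(\partial_va)=v,\qquad d\zeta(\partial_va)=\partial_v\zeta_0\cos t+\partial_v\zeta_1\sin t\qquad(0\le t<b).
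\end{equation}

We claim that $b=\infty$. Otherwise the unit speed path $a(u_0,t)$ has a limit $a^*\in\tilde S$ as $t\to b$. By \eqref{jac} the vectors $\partial_va$ stay bounded, and hence the image of $d\xi$ at $a^*$ contains $T_{u_0}\Lambda$. So $d\xi$ has rank at least $k$ at $a^*$. The vector $\xi$, and with it the tangent hyperplane, is constant along the path, so $a^*$ lies over $S_1$. By the maximality of $m$, we have $a^*\in O$. The lift then continues beyond $b$, a contradiction.

By \eqref{jac}, the vectors $\partial_va$ span a complement to the kernel of $h$ at $a(u_0,t)$. Consequently
$$
\Theta_t(v,w)=h(\partial_va,\partial_wa)=-\langle v,\partial_w\zeta_0\cos t+\partial_w\zeta_1\sin t\rangle
$$
is a nondegenerate symmetric form on $T_{u_0}\Lambda$, with the same signature as $h$. This signature is independent of $t$, while $\Theta_\pi=-\Theta_0$. So it is zero, and \eqref{rank} gives $m=0$.

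Thus $Q$ vanishes on the open set $S_1$. For $x\in S_1$ we have $Z(H_x)\subset S_1$, which contradicts Lemma~\ref{flat}. Hence $S_1$ is empty, and \eqref{cond} holds. \qed

\begin{thebibliography}{99}
\bibitem{APS} M. Andersson, M. Passare and R. Sigurdsson, \emph{Complex convexity and analytic functionals}, Progr. Math. 225, Birkh\"auser, 2004.
\bibitem{B09} L. Baracco, Holomorphic extension from a convex hypersurface, arXiv:0911.1521 (2009).
\bibitem{BP35} H. Behnke and E. Peschl, Zur Theorie der Funktionen mehrerer komplexer Ver\"anderlichen. Konvexit\"at in bezug auf analytische Ebenen im kleinen und gro{\ss}en, \emph{Math. Ann.} 111 (1935), 158--177.
\bibitem{CW70} M. P. do Carmo and F. W. Warner, Rigidity and convexity of hypersurfaces in spheres, \emph{J. Differential Geom.} 4 (1970), 133--144.
\bibitem{CL} S.-S. Chern and R. K. Lashof, On the total curvature of immersed manifolds, I, \emph{Amer. J. Math.} 79 (1957), 306--318; II, \emph{Michigan Math. J.} 5 (1958), 5--12.
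\bibitem{F69} H. Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem{F70} D. Ferus, Totally geodesic foliations, \emph{Math. Ann.} 188 (1970), 313--316.
\bibitem{H97} J. Hadamard, Sur certaines propri\'et\'es des trajectoires en dynamique, \emph{J. Math. Pures Appl.} (5) 3 (1897), 331--387.
\bibitem{HN59} P. Hartman and L. Nirenberg, On spherical image maps whose Jacobians do not change sign, \emph{Amer. J. Math.} 81 (1959), 901--920.
\bibitem{H94} L. H\"ormander, \emph{Notions of convexity}, Progr. Math. 127, Birkh\"auser, 1994.
\bibitem{K98} C. O. Kiselman, A differential inequality characterizing weak lineal convexity, \emph{Math. Ann.} 311 (1998), 1--10.
\bibitem{P26} G. Patrizio, A biholomorphic characterization of strongly linearly convex domains, arXiv:2612.25024 (2026).
\bibitem{S60} R. Sacksteder, On hypersurfaces with no negative sectional curvatures, \emph{Amer. J. Math.} 82 (1960), 609--630.
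\bibitem{S36} J. J. Stoker, \"Uber die Gestalt der positiv gekr\"ummten offenen Fl\"achen im dreidimensionalen Raume, \emph{Compositio Math.} 3 (1936), 55--88.
\bibitem{YK71} A. P. Yuzhakov and V. P. Krivokolesko, Some properties of linearly convex domains with smooth boundaries in $\C^n$, \emph{Siberian Math. J.} 12 (1971), 323--327.
\end{thebibliography}
\end{document}
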